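\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{\bf A Dihedral Model of Direct Gauge Mediation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Wess-Zumino models of direct gauge mediation, Higgs-messenger Yukawa couplings generate $\mu$ at one loop. They normally also give $B\mu$ and Higgs soft masses that exceed $\mu^2$ by an inverse loop factor. We construct a renormalizable model in which a dihedral symmetry removes this hierarchy. Supersymmetry and $R$-symmetry are spontaneously broken in a metastable vacuum, whose existence we prove at one loop under two inequalities among the couplings. Gaugino masses, $\mu$ and an $A$-term arise at one loop. The one-loop Higgs soft masses vanish at leading order in supersymmetry breaking, and $B\mu/\mu^2$ is suppressed by $\epsilon^{n-1}$. Here $n$ counts messenger sets and $\epsilon<1/4$ is fixed by the vacuum. We also prove that such couplings can never make the one-loop $B\mu$ vanish identically unless $\mu$ does, and derive a general bound which the mechanism saturates at large $n$.
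\end{abstract}

Gauge mediation transmits supersymmetry (SUSY) breaking to the standard model without new flavor violation \cite{GR}. It is most economical when it is direct, so that the messengers help to select the SUSY-breaking vacuum. Wess-Zumino models are a calculable setting for this idea, and they can describe strongly coupled theories at low energy \cite{ISS}. They admit spontaneous $R$-symmetry breaking with unsuppressed gaugino masses \cite{CFS}, at the price of a metastable vacuum \cite{KSh}.

The Higgs sector is harder. The simplest source of $\mu$ is a Yukawa coupling of each Higgs doublet to a pair of messengers. It generically gives $\mu$, $B\mu$ and $m^2_{H_{u,d}}$ at the same loop order \cite{DGP,KS,CKS}. Zheng and Yu \cite{ZY} built a direct mediation model with these couplings and quote the spectrum
\begin{equation}\label{zy}
m_{H_u}^2:\mu^2:B\mu:m_{H_d}^2\sim 1:2:500:10^3 .
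\end{equation}
Electroweak breaking must then be arranged around the hierarchy, as in lopsided gauge mediation \cite{CFNS,Lop}.

The known ways of removing the hierarchy change the setting. One can couple $H_uH_d$ to a new singlet \cite{DGP,singlet,CKSZ}, invoke strong hidden dynamics \cite{strong}, or generate $\mu$ in the supersymmetric limit \cite{KS}. For weak Higgs-messenger couplings, with $\mu$ due to SUSY breaking, the best results we know each remove half of the problem. If the messenger masses come from a single spurion $X+\theta^2F$, the one-loop Higgs masses cancel, but $|B|=|F/X|$ \cite{DGP}. Models of large $A$-terms therefore omit the coupling to $H_d$ and obtain $\mu$ elsewhere \cite{Aterm,CKSZ}. If instead the Higgs-messenger sector preserves an $R$-symmetry, $B\mu$ vanishes but the one-loop Higgs masses return \cite{Lop}. Ref.~\cite{Lop} is the closest precedent for our work. It also remarks that several spurions could contribute to $B\mu$ with opposite signs, and it leaves open the construction of a theory that breaks the $R$-symmetry only outside that sector.

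In this letter we remove both halves at once. The only new Higgs interactions are Yukawa couplings to messengers, and the SUSY-breaking sector is included. The idea is to take $n$ single-spurion sectors that are permuted by a symmetry. None of them gives a one-loop Higgs mass. Their contributions to $\mu$ add, while those to $B\mu$ cancel up to the $n$th power of a ratio of vacuum expectation values. A similar use of $Z_n$, to flatten scalar potentials, appears in \cite{Hook}. Unless stated otherwise, we work at one loop and at leading order in $F$.

\medskip

First we ask how small $B\mu$ can be in any model of this kind. Collect all messengers in a vector $\psi$, keep the neutral Higgs components, and write
\begin{equation}\label{general}
W=fX+\tfrac12\psi^T\mathcal M\psi,\qquad
\mathcal M=M(X)+H_u\mathbf y_u+H_d\mathbf y_d .
\end{equation}
The matrices are symmetric and otherwise arbitrary, with $M$ affine in $X$ and $\det M\not\equiv0$. The one-loop K\"ahler potential with cutoff $\Lambda_0$ \cite{GRU} can be written as
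\begin{equation}\label{K1}
K_1=\frac1{32\pi^2}\int_0^{\Lambda_0^2}dp\;{\rm Tr}\log\Big(1+\frac{\mathcal M^\dagger\mathcal M}{p}\Big).
\end{equation}
Let $K\supset Z_u|H_u|^2+Z_d|H_d|^2+(Z_{ud}H_uH_d+{\rm h.c.})$ and $\partial=\partial/\partial X$. Then
\begin{equation}\label{soft}
\mu=\bar F\bar\partial Z_{ud},\quad B\mu=-|F|^2\partial\bar\partial Z_{ud},\quad
A_{u,d}=F\partial Z_{u,d},\quad m^2_{H_{u,d}}=-|F|^2\partial\bar\partial Z_{u,d}.
\end{equation}
With $G=(p+M^\dagger M)^{-1}$, the $H_uH_d$ term in the integrand of \eqref{K1} is $-{\rm Tr}(GM^\dagger\mathbf y_uGM^\dagger\mathbf y_d)$. The $|H_u|^2$ term is ${\rm Tr}[G\mathbf y_u^\dagger\,p(p+MM^\dagger)^{-1}\mathbf y_u]$. Take the singular value decomposition $M=P\sigma Q^\dagger$ and put $\hat y=P^\dagger\mathbf yQ$. This gives
\begin{align}
Z_{ud}&=-\frac1{32\pi^2}\sum_{ij}(\hat y_u)_{ij}(\hat y_d)_{ji}\,g(\sigma_i/\sigma_j),
\qquad g(\xi)=\frac{2\xi\log\xi}{\xi^2-1},\label{Zud}\\
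Z_{u,d}&=1+\frac1{32\pi^2}\sum_{ij}|(\hat y_{u,d})_{ij}|^2\int_0^{\Lambda_0^2}\frac{p\,dp}{(p+\sigma_i^2)(p+\sigma_j^2)} .\label{Zu}
\end{align}
Since $g(e^\ell)=\ell/\sinh\ell$ lies in $(0,1]$, the Cauchy-Schwarz inequality bounds $Z_{ud}$ uniformly in $X$:
\begin{equation}\label{s}
|Z_{ud}|\le s\equiv\frac{1}{32\pi^2}\big({\rm Tr}\,\mathbf y_u^\dagger\mathbf y_u\;{\rm Tr}\,\mathbf y_d^\dagger\mathbf y_d\big)^{1/2}.
\end{equation}
This has two consequences.

\emph{If $B\mu$ vanishes on an open set of values of $X$, then $\mu$ vanishes for all $X$. Moreover, on any disc $|X-X_0|\le R$ that contains no zero of $\det M$,}
\begin{equation}\label{bound}
|\mu(X_0)|\le\frac{s|F|}{R}+\frac{4R}{3|F|}\max_{\rm disc}|B\mu| .
\end{equation}

For the first claim, the integral representation shows that $Z_{ud}$ is real analytic away from the finitely many zeros of $\det M$. If it is harmonic on an open set, it is therefore harmonic on the whole punctured plane. By \eqref{s} the punctures are removable, and by Liouville's theorem $Z_{ud}$ is constant.

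For the second claim, define
\[
c(r)=\frac1{2\pi r}\int_0^{2\pi}d\alpha\,e^{i\alpha}Z_{ud}(X_0+re^{i\alpha}).
\]
Then $c(0)=\bar\partial Z_{ud}(X_0)$ and $|c(R)|\le s/R$. The Laplacian in polar coordinates gives
\[
(r^3c')'=\frac{4r^2}{2\pi}\int_0^{2\pi}d\alpha\,e^{i\alpha}\,\partial\bar\partial Z_{ud}.
\]
Hence $|c'|\le\frac43\max|\partial\bar\partial Z_{ud}|$, and integrating from $0$ to $R$ proves \eqref{bound}.

If the radius $R=2s|F/\mu(X_0)|$ is admissible, \eqref{bound} gives $\max|B\mu|\ge3|\mu(X_0)|^2/(16s)$. This is the $\mu/B\mu$ problem for an arbitrary messenger sector. The most one can ask is that $B\mu$ be very small on a disc of limited size, and that the dynamics place the vacuum inside it.

\medskip

We now give a model that does so. Let $n\ge3$ be odd and $\zeta=e^{2\pi i/n}$. Introduce two singlets $X,Y$ and the combinations
\begin{equation}
X_k=\zeta^kX+\zeta^{-k}Y\quad(k\in Z_n),\qquad \prod_kX_k=X^n+Y^n .
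\end{equation}
The superpotential is $W=fX+W_1+W_2+W_3+W_4$, together with the usual quark and lepton Yukawa couplings, where
\begin{align}
W_1&=\sum_k\Big[X_k(\lambda_DD_k\tilde D_k+\lambda_SS_k\tilde S_k)+y_uH_u\tilde D_kS_k+y_dH_dD_k\tilde S_k\Big],\nonumber\\
W_2&=X(\lambda_\Phi\Phi\tilde\Phi+\lambda_\Sigma\Sigma\tilde\Sigma)+y_AH_u\tilde\Phi\Sigma+{\rm mirror},\nonumber\\
W_3&=\lambda X(\varphi_1\tilde\varphi_1+\varphi_2\tilde\varphi_2)+m\varphi_1\tilde\varphi_2+{\rm mirror},\nonumber\\
W_4&=\kappa(X\chi_1\tilde\chi_1+Y\chi_2\tilde\chi_2)+m_\chi\chi_1\tilde\chi_2 .\label{model}
\end{align}
``Mirror'' means a copy with new messenger fields and with $X$ replaced by $Y$. The fields $D_k,\Phi,\varphi_i$ are $\mathbf 5$'s of $SU(5)$ and their tilded partners are $\bar{\mathbf 5}$'s. The $S$, $\Sigma$ and $\chi$ fields are singlets. We take $m$, $m_\chi$, $\kappa$ and the $\lambda$'s positive by rephasing.

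The term $W_1$ carries the new mechanism. The term $W_2$ is the $A$-term module of \cite{Aterm,CKSZ}, and $W_3$ is the $R$-breaking sector of \cite{CFS}, also used in \cite{ZY}. The term $W_4$ will push $Y$ away from the origin; for other models with two radiatively fixed pseudomoduli, see \cite{CDFU}.

The form of \eqref{model} follows from symmetries. The dihedral group $D_n$ is generated by a rotation and a reflection. The rotation sends $k\to k+1$ in $W_1$ and multiplies the other fields by $\zeta^q$. The charges $q$ and the $U(1)_R$ charges are
\[
\begin{array}{c|ccccccc}
 &X&Y&H_{u,d}&\Phi,\tilde\Sigma&\varphi_1,\tilde\varphi_2,\chi_1,\tilde\chi_2&\tilde\varphi_1,\varphi_2,\tilde\chi_1&\chi_2\\ \hline
R&2&2&2&0&1&-1&-1\\
q&1&-1&0&-1&0&-1&1
\end{array}
\]
Mirror fields have the same $R$ and opposite $q$. All other fields have $R=q=0$. The reflection exchanges $X\leftrightarrow Y$, $k\leftrightarrow-k$, $\chi_1\leftrightarrow\tilde\chi_2$, $\tilde\chi_1\leftrightarrow\chi_2$, and each block with its mirror. We also impose matter parity, and a separate messenger number for each $k$ and for each of the five other blocks. The two couplings to $X$ in $W_3$ are equal by the usual messenger parity.

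The messenger numbers force every renormalizable term containing messengers to be bilinear in a single block. A bilinear with $R=2$ is a mass term, one with $R=0$ multiplies one of $X,Y,H_u,H_d$, and one with $R=-2$ cannot appear. The charge $q$ then selects the terms in $W_{2,3,4}$. In particular it forbids $H_d\Phi\tilde\Sigma$. At $k=0$ the reflection allows only the combination $X+Y$, for doublets and singlets alike, and the rotation fixes the other values of $k$.

Thus $W-fX$ is the most general renormalizable superpotential with these symmetries, up to doublet-triplet splitting of the couplings.\footnote{Splitting $\lambda_D$ and $\lambda_\Phi$ only changes the constants $\gamma_{1,2}$ and $g$ below. In $W_3$ the ratio $m/\lambda$ stays common to doublets and triplets under one-loop running.} The term $fX$ breaks $D_n$ softly and preserves $U(1)_R$, which forbids a bare $\mu$ term. A common phase of $X,Y,H_u,H_d$ can be absorbed by the other fields everywhere except in $fX$. Combined with the rotation, this gives an exact $Z_n$ that fixes $X$ and sends $Y\to\zeta^{-2}Y$. It forbids a term linear in $Y$.

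\medskip

At tree level there is a pseudomoduli space on which the messengers and Higgs fields vanish, $X$ and $Y$ are arbitrary, $F=-\bar f$ and $F_Y=0$. The messengers are massive unless $XY(X^n+Y^n)=0$. Away from this locus there are no tachyons for small $f$. The Coleman-Weinberg potential is $V=|f|^2(1+U/16\pi^2)$, with $U=-16\pi^2\partial\bar\partial K_1$. Up to a constant,
\begin{equation}\label{U}
U=\gamma_1\log|X^n+Y^n|^2+\gamma_2\log|X|^2+\gamma_3\,v+\gamma_4\,w,
\end{equation}
where
\[
\gamma_1=5\lambda_D^2+\lambda_S^2,\qquad\gamma_2=5\lambda_\Phi^2+\lambda_\Sigma^2,\qquad\gamma_3=5\lambda^2,\qquad\gamma_4=\kappa^2 .
\]
The mirror blocks do not contain $X$ and do not contribute. Define
\[
x=\frac{\lambda|X|}{m},\qquad\epsilon=\frac{|X|}{|Y|},\qquad Y_1=\frac{4m}{3\lambda},\qquad\tan\vartheta=\frac{\kappa Y_1}{m_\chi}.
\]
We will prove the following.

\emph{Suppose that}
\begin{equation}\label{cond}
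\gamma_2+\gamma_4\le\tfrac16\gamma_3,\qquad n\gamma_1\le\tfrac17\gamma_4\sin^22\vartheta .
\end{equation}
\emph{Then $U$ has a local minimum with}
\begin{equation}\label{vac}
\tfrac17<x<\tfrac13,\qquad0<\epsilon<\tfrac14,\qquad(X/Y)^n=-\epsilon^n .
\end{equation}

We need the functions $v$ and $w$. The squared masses in $W_3$ are $m^2(\Delta\pm1)^2/4$, with $\Delta=\sqrt{1+4x^2}$. Setting $L=2\log\frac{\Delta+1}{\Delta-1}$, one recovers the known potential \cite{CFS,ZY} and its derivative,
\begin{align}
v&=2\log x^2-\frac2{\Delta^2}+\frac{(1+2x^2)L}{\Delta^3},\nonumber\\
\frac{dv}{d\log x^2}&=\frac{4x^2(1+x^2)}{\Delta^5}\left[\frac{(5+8x^2)\Delta}{1+x^2}-L\right].\label{dv}
\end{align}
The bracket is strictly increasing, so $v$ has a single nondegenerate minimum, at $x_0\simeq0.249$. The derivative \eqref{dv} equals $-0.178$ at $x=1/7$ and $0.313$ at $x=1/3$.

For $W_4$, put $t=\kappa^2|X|^2$, $u=\kappa^2|Y|^2$ and $\nu=u+m_\chi^2$. Its $2\times2$ mass matrix obeys
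\[
\det(p+M^\dagger M)=(p+u)(z+t),\qquad z=\frac{p(p+\nu)}{p+u}.
\]
Eq.~\eqref{K1} then gives $w=-\int dp\,z/(z+t)^2$. Since $dz/dp\ge1$,
\begin{equation}\label{wt}
0<t\,\partial_tw=\int_0^\infty\frac{2tz\,dp}{(z+t)^3}\le\int_0^\infty\frac{2tz\,dz}{(z+t)^3}=1 .
\end{equation}
The force on $Y$ is controlled by
\begin{equation}\label{h}
h\equiv-u\,\partial_uw=um_\chi^2\int_0^\infty\frac{p\,(z-t)\,dp}{(z+t)^3(p+u)^2}\le m_\chi^2\,\frac{\log(u/t)}{u-t}.
\end{equation}
The inequality follows from $z\ge p$, which bounds the integrand by $1/[u(p+t)(p+u)]$.

For a lower bound we use $z$ as the integration variable. The inverse function is $2p=z-\nu+[(z+\nu)^2-4m_\chi^2z]^{1/2}$, and $m_\chi^2p\,dp/(p+u)^2=(\partial_up)_z\,dz$. Therefore
\begin{equation}\label{hz}
h=u\int_0^\infty\frac{(z-t)\,dz}{(z+t)^3}\;\frac{(1-4m_\chi^2\omega)^{-1/2}-1}{2},\qquad\omega(z)=\frac z{(z+\nu)^2}.
\end{equation}
The measure $(z-t)dz/(z+t)^3$ changes sign under $z\to t^2/z$, so we pair each $z>t$ with $t^2/z$. For $\nu>t$ the point $z>t$ has the larger $\omega$, because
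\[
\frac1{\omega(t^2/z)}-\frac1{\omega(z)}=\frac{(\nu^2-t^2)(z^2-t^2)}{t^2z}>0 .
\]
The last factor in \eqref{hz} has slope at least $m_\chi^2$ as a function of $\omega$. Replacing it by $m_\chi^2\omega$ therefore lowers the integral, and
\begin{equation}\label{hlow}
h\ge\frac{um_\chi^2}{\nu^2}\,J(\nu/t)\qquad(\nu>t),
\end{equation}
where
\begin{equation}\label{J}
J(r)=\int_0^\infty\frac{(\xi-1)\,d\xi}{(\xi+1)^3}\,\frac{r^2\xi}{(\xi+r)^2}
=\frac{r^2\big[(r^2+4r+1)\log r-3(r^2-1)\big]}{(r-1)^4}.
\end{equation}
The same pairing shows that $J'(r)>0$ for $r>1$, since $\xi^2/(\xi+r)^3>\xi/(1+r\xi)^3$ for $\xi>1$. Also $J(16)=0.632$.

Now minimize $U$ over the compact region $1/7\le x\le1/3$, $Y_1\le|Y|\le Y_2$, with $Y_2$ large. Here $\epsilon\le1/4$. Only the first term of \eqref{U} depends on phases, and it is smallest at $(X/Y)^n=-\epsilon^n$. With this phase, and with $a=\log|X|^2$ and $b=\log|Y|^2$,
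\begin{align}
\partial_aU&=\gamma_3\frac{dv}{d\log x^2}+\gamma_2+\gamma_4\,t\partial_tw-\frac{n\gamma_1\epsilon^n}{1-\epsilon^n},\nonumber\\
\partial_bU&=\frac{n\gamma_1}{1-\epsilon^n}-\gamma_4h .\label{grad}
\end{align}
Using \eqref{cond}, \eqref{wt} and $\epsilon^n\le1/64$, we check the four faces.
\begin{itemize}
\item At $x=1/7$, $\partial_aU<-0.17\gamma_3+\gamma_2+\gamma_4<0$.
\item At $x=1/3$, $\partial_aU>0.31\gamma_3-n\gamma_1/63>0$.
\item At $|Y|=Y_1$ we have $\nu/t\ge16$ and $um_\chi^2/\nu^2=\frac14\sin^22\vartheta$. By \eqref{hlow}, $\partial_bU<(0.146-0.158)\gamma_4\sin^22\vartheta<0$.
\item At $|Y|=Y_2$, $\partial_bU>0$ for large $Y_2$, because the upper bound in \eqref{h} tends to zero.
\end{itemize}
On every face $U$ decreases inward, so the minimum is interior. This proves \eqref{vac}. The minimum lies strictly below all boundary values, so it survives small corrections to $U$. Both SUSY and $U(1)_R$ are spontaneously broken there.

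Since $\mu$ will be proportional to $\epsilon$, we also check that $\epsilon$ need not be tiny. Let $\eta=(\gamma_2+\gamma_4)/\gamma_3$ and $\delta=(\lambda m_\chi/\kappa m)^2$ be small, at fixed $C=n\gamma_1/(\gamma_4\delta)$. Eq.~\eqref{h} gives $h=\delta J(r)/(rx^2)+O(\delta^2)$ with $r=\epsilon^{-2}$. For $\eta,\delta\to0$ the stationarity conditions become
\begin{equation}\label{lim}
x=x_0,\qquad Cx_0^2=(1-r^{-n/2})\,J(r)/r .
\end{equation}
Choose $C$ so that $r=16$ is a solution. At this point $d\log(J/r)/d\log r=-0.21$, while the factor $1-r^{-n/2}$ adds at most $0.024$ to the logarithmic derivative. The solution is thus nondegenerate, and it persists for small $\eta,\delta$ by the implicit function theorem. It is a minimum: $U_{aa}/\gamma_3$ and $U_{bb}/(\gamma_4\delta)$ have positive limits, and $U_{ab}=O(\gamma_4\delta)$. Hence all values of $\epsilon$ near $1/4$ occur. The sensitivity there is mild, with $d\log\epsilon/d\log\gamma_1\simeq2.4$ for $n=5$.

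\medskip

We turn to the soft terms. In the $k$th set of $W_1$, the doublet and singlet masses are $\lambda_DX_k$ and $\lambda_SX_k$. Their ratio does not depend on the fields, and the same holds in $W_2$. With $g=g(\lambda_D/\lambda_S)$, eqs.~\eqref{Zud} and \eqref{Zu} give
\begin{align}
Z_{ud}&=-\frac{y_uy_d\,g}{16\pi^2}\sum_k\frac{\bar X_k}{X_k},\nonumber\\
Z_u&={\rm const}-\frac{|y_u|^2\log|X^n+Y^n|^2+|y_A|^2\log|XY|^2}{16\pi^2},\nonumber\\
Z_d&={\rm const}-\frac{|y_d|^2\log|X^n+Y^n|^2}{16\pi^2}.
\end{align}
The functions $Z_{u,d}$ are harmonic, so the one-loop Higgs soft masses vanish. For $Z_{ud}$, note that $\bar\partial\bar X_k=\zeta^{-k}=\partial_YX_k$. Hence $\bar\partial\sum_k\bar X_k/X_k=\partial_Y\log(X^n+Y^n)$, and \eqref{soft} yields
\begin{equation}\label{muB}
\mu=-\frac{y_uy_d\,g}{16\pi^2}\,\frac{n\bar F\,Y^{n-1}}{X^n+Y^n},\qquad
B\equiv\frac{B\mu}{\mu}=\frac{nF\,X^{n-1}}{X^n+Y^n}.
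\end{equation}
For $|X|<|Y|$, the messengers thus generate the Giudice-Masiero operator $\bar XH_uH_d/Y$ \cite{GM}, and its corrections contribute to $\mu$ only at relative order $\epsilon^n$. In the vacuum, with $\Lambda=F/X$,
\begin{gather}
|\mu|=\frac{|y_uy_d|\,g}{16\pi^2}\,\frac{n\epsilon\,|\Lambda|}{1-\epsilon^n},\qquad
B=-\frac{n\epsilon^n\Lambda}{1-\epsilon^n},\qquad m^2_{H_u}=m^2_{H_d}=0,\nonumber\\
A_u=-\frac{|y_A|^2\Lambda+|y_u|^2B}{16\pi^2},\qquad A_d=-\frac{|y_d|^2B}{16\pi^2}.\label{result}
\end{gather}
Our main result is the ratio
\begin{equation}\label{main}
\frac{|B\mu|}{|\mu|^2}=\frac{16\pi^2}{|y_uy_d|\,g}\;\epsilon^{\,n-1}.
\end{equation}
Throughout the region \eqref{cond}, the usual hierarchy is reduced by more than a factor $4^{n-1}$. No relation among the couplings is needed.

The gauge-mediated masses follow from the formulae of \cite{CFS}. These are $M_a=g_a^2\Lambda_G/16\pi^2$ and $m_{\tilde f}^2=2\sum_aC_a(g_a^2/16\pi^2)^2\Lambda_S^2$, with $\Lambda_G=F\partial\log\det M$ and $\Lambda_S^2=\frac12|F|^2\partial\bar\partial\sum_i(\log\sigma_i^2)^2$, where $M$ is now the mass matrix of the $\mathbf5+\bar{\mathbf5}$ pairs. Here they give
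\begin{equation}
\Lambda_G=3\Lambda+B,\qquad
\frac{\Lambda_S^2}{|\Lambda|^2}=3+\frac2{\Delta^2}+\frac{2x^2L}{\Delta^3}+\frac{n\epsilon^2(1+\epsilon^n)}{(1-\epsilon^2)(1-\epsilon^n)} .
\end{equation}
The gaugino masses are unsuppressed: $|\Lambda_G|^2/\Lambda_S^2\simeq1.6$ for $n=5$ and $x=\epsilon=1/4$. The vacuum also makes $B/\Lambda$ real. So $B$, $A_{u,d}$ and $M_a$ share one phase up to signs, and these terms introduce no CP violation.

As an example take $n=5$, $\epsilon=1/4$ and $|y_uy_d|g=1$. In units of $|\Lambda|/16\pi^2$ we find $|\mu|=1.25$, $|B|=0.77$ and $|M_a|=3.0\,g_a^2$. The one-loop spectrum that replaces \eqref{zy} is
\begin{equation}
m_{H_u}^2:|\mu|^2:|B\mu|:m_{H_d}^2=0:1:0.62:0 .
\end{equation}
For $n=7$ the third entry is $0.039$. These terms satisfy the stability condition $2|B\mu|<2|\mu|^2+m_{H_u}^2+m_{H_d}^2$ without a large $m_{H_d}^2$.

The mechanism is optimal in two senses. First, take $W_1$ alone at fixed $Y$, with $\lambda_D=\lambda_S$. Then $s=n|y_uy_d|/16\pi^2$ and $|\mu(0)|=s|F/Y|$. On the disc $|X|\le\rho|Y|$ with $\rho<1$, inserting \eqref{muB} in \eqref{bound} and dividing by $|\mu(0)|$ gives
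\[
1\le\frac1\rho+\frac{4n\rho^n}{3(1-\rho^n)^2}.
\]
Letting $n\to\infty$ and then $\rho\to1$ turns this into an equality. The coefficient of the first term in \eqref{bound} therefore cannot be lowered. Second, any $n$ single-spurion sectors with masses affine in $X$ give $\mu=\sum_kc_k/(X-x_k)$ for some constants $c_k,x_k$. This rational function takes a nonzero value with multiplicity at most $n$. So $B\mu\propto\partial\mu$ vanishes to order at most $n-1$ wherever $\mu\ne0$, and \eqref{muB} attains that order.

It remains to discuss corrections. The proportionality of doublet and singlet masses is enforced by $D_n$, so running does not spoil it. One-loop terms of higher order in $F$ contribute of order $|\Lambda|^4/(16\pi^2M_{\rm mess}^2)$ to $B\mu$ and $m_H^2$, where $M_{\rm mess}$ is the lightest messenger mass. They are negligible for $M_{\rm mess}\gg4\pi|\Lambda|$. In the same limit the vacuum is long-lived by the standard estimate \cite{ISS}, since the distance to lower vacua stays fixed while the energy difference is at most $|f|^2$. The total messenger index is $n+6$. For $n=5$, the criterion $n+6\lesssim150/\log(M_{\rm GUT}/M_{\rm mess})$ for perturbative unification \cite{GR} asks for $M_{\rm mess}\gtrsim3\times10^{10}$ GeV. Order-one values of $y_{u,d}$ also favor a high scale, which is a free parameter here.

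Two-loop terms, including those from the loop-induced $F_Y$, contribute of order $|\Lambda/16\pi^2|^2$ to $B\mu$ and $m_H^2$. This is the size of $\mu^2$ and of the squared sfermion masses, so they do not restore the hierarchy. They do matter for a precise spectrum, and we have not computed them, the running to the weak scale, or the Higgs boson mass. The usual tuning of $m_Z$ against heavy stops remains, as does the little $A/m_H^2$ problem of \cite{CKSZ}.

\medskip

In summary, a renormalizable Wess-Zumino model can break SUSY and $R$-symmetry, mediate the breaking directly, and generate gaugino masses, $\mu$ and an $A$-term at one loop, while $B\mu$ and the Higgs soft masses stay at two-loop size. To our knowledge this is the first weakly coupled model that does so by symmetry with Higgs-messenger Yukawa couplings alone. Such couplings cannot give a one-loop $B\mu$ that vanishes identically along with a nonzero $\mu$, but a dihedral symmetry makes it exponentially small in the number of messenger sets.

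\end{document}
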